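\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}{{\mathrm{av}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Presence and absence of order in the short-range Potts glass:\\
A rigorous study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nearest-neighbor Potts glass with independent Gaussian or
$\pm J$ couplings can have a spin-glass phase in finite dimension. For every
$p\ge3$ and $d\ge2$ we construct a periodic lattice on which, at all low
temperatures, the spin-glass susceptibility is proportional to the volume and
$\xi_L/L$ diverges, while the disorder-averaged spin correlation decays
exponentially. The lattice has a large unit cell, and its order is of Mattis
type. On the simple cubic lattice we prove that there is no spin-glass
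transition at any temperature for Gaussian couplings of unit variance and mean
$J_0$, if $J_0\le-1$ and $p\ge400$, or if $J_0\le-3.8$ and $p\ge10$.
Whether a three-dimensional Potts glass orders therefore depends on the
lattice.
\end{abstract}

\maketitle

\section{Introduction}

The short-range Potts glass is of interest on two counts. With $p=3$ states it
models orientational glasses. With many states its infinite-range
version~\cite{gross} underlies the mean-field theory of structural glasses. In
both settings one wants to know whether order survives in finite dimension.

The evidence for order comes from simulations. Lee, Katzgraber, and
Young~\cite{lky} located a transition of the three-state model on the simple
cubic lattice, at $T_c\simeq0.273$ for Gaussian and $T_c\simeq0.377$ for
$\pm J$ couplings, and inferred a lower critical dimension below three.
Transitions were later reported for $p=4,5,6$~\cite{cruz,banos}, and for $p=7$
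with up to third-neighbor bonds~\cite{takahashi}. We know of no published
proof of a spin-glass phase, for any $p$, on a periodic lattice with
independent symmetric couplings. For Ising spins on $\Z^d$ the question is
open~\cite{pei1}. Order has recently been proved for Ising spins on a
hierarchical lattice~\cite{pei2}, which is not periodic and has unbounded
coordination numbers.

Theorem~\ref{th:order} gives such a proof for every $p\ge3$ in three
dimensions, and also in two. We keep the Hamiltonian, the coupling
distributions and the observables of Ref.~\cite{lky}, but we change the
lattice. We do not settle the case $p=3$ on the simple cubic lattice.

For $p=10$ and mean coupling $J_0=-1$, simulations on the cubic lattice see no
transition~\cite{brangian,lky}. Reference~\cite{banos} asks whether the
negative mean is responsible or whether lower temperatures are needed.
Existing proofs of disorder down to $T=0$ concern purely antiferromagnetic
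couplings~\cite{salas,gmp,cammarota}. Couplings of both signs were treated in
the Bethe approximation~\cite{cammarota}. Theorem~\ref{th:none} excludes a
transition at every temperature with both signs present. At $J_0=-1$ it
requires $p\ge400$, and at $p=10$ it requires a more negative mean.

Section~\ref{sec:model} defines the model and describes the basic mechanism.
The two theorems are proved in Secs.~\ref{sec:order} and~\ref{sec:none}, and
Sec.~\ref{sec:concl} collects the results.

\section{Model and method}
\label{sec:model}

Each site $u$ has a color $\sigma_u\in\{1,\dots,p\}$, where $p\ge3$, and
\begin{equation}
\mathcal H=-\sum_{\langle u,v\rangle}J_{uv}\,\delta_{\sigma_u\sigma_v}.
\end{equation}
The couplings are independent and identically distributed. A \emph{periodic
lattice} is a connected graph of bounded degree on which $\Z^d$ acts freely
with finitely many orbits. We write $x_u\in\Z^d$ for the unit cell of $u$ and
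measure distances in the maximum norm. A sample occupies
$\Lambda=\{1,\dots,L\}^d$, has $N$ sites, and has free boundaries.

Let $\mathbf S_u\in\mathbb R^p$ be the unit simplex vector, with components
$\sqrt{p/(p-1)}\,(\delta_{\sigma_u c}-1/p)$, and put
$G_{uv}=\langle\mathbf S_u\cdot\mathbf S_v\rangle$. With $[\cdots]_\av$ the
disorder average and $k_{\min}=(2\pi/L,0,\dots,0)$, define
\begin{align}
\chi_{\rm SG}(k)&=\frac1N\sum_{u,v}[G_{uv}^2]_\av\,e^{ik\cdot(x_u-x_v)},\\
\xi_L&=\frac1{2\sin(\pi/L)}
\left(\frac{\chi_{\rm SG}(0)}{\chi_{\rm SG}(k_{\min})}-1\right)^{1/2}.
\end{align}
Magnetic susceptibilities are the corresponding sums of $[G_{uv}]_\av$. The
joint law of couplings and spins is denoted $\PP$.

At high temperature $\chi_{\rm SG}$ is bounded on every periodic lattice, by a
standard argument~\cite{newman}. Write each bond weight as its minimum plus a
remainder, and call the bond open when the remainder is chosen. Given the
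spins, bonds are open independently, with probability at most
$1-e^{-|J|/T}$. Different open clusters can be recolored separately. Thus
$[|G_{uv}|]_\av$ is bounded by a percolation connectivity, which decays
exponentially for large $T$.

For Sec.~\ref{sec:order} we assume that $|J|$ has a finite exponential moment,
that $\PP(J>0)>0$, and that
\begin{equation}
\PP(J>t)\le\PP(J<-t)\quad\text{for all }t>0.
\label{eq:hyp}
\end{equation}
This includes the symmetric $\pm J$ distribution and every Gaussian with
$J_0\le0$.

Summing over the middle spin of a two-bond chain with couplings $a,b$ gives
the effective coupling
\begin{equation}
j_T=T\ln\frac{e^{(a+b)/T}+p-1}{e^{a/T}+e^{b/T}+p-2},
\end{equation}
familiar from Migdal--Kadanoff calculations~\cite{gingras}. It has the sign of
$ab$. Since it vanishes at $a=0$ and $|\partial j_T/\partial a|\le1$, we have
$|j_T|\le|a|$. As $T\to0$ it tends to $\min(|a|,|b|)$ if both couplings are
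positive, to $-\min(|a|,|b|)$ if their signs differ, and to zero otherwise.
Hence
\[
[j_0]_\av=\int_0^\infty\!\PP(J>t)\,\{\PP(J>t)-2\PP(J<-t)\}\,dt<0 .
\]
By continuity there is $T_*>0$ such that $[j_T]_\av<0$ for $0\le T<T_*$.
This bias has no counterpart for Ising spins with symmetric couplings.

For $p=3$ and a symmetric distribution we may take $T_*=\infty$. To see this,
sum $j_T$ over the four signs of $a$ and $b$. The product of the four
denominators exceeds that of the four numerators by $4yz(3+2y+2z)$, where
$y=\cosh(a/T)-1$ and $z=\cosh(b/T)-1$.

A \emph{bundle of width $K$} consists of $K$ such chains in parallel. (Bundles
were used for nonrandom antiferromagnets in Ref.~\cite{huang}.) It acts as one
bond whose coupling $X$ is a sum of $K$ independent copies of $j_T$. Fix
$0<T_0<T_*$. There are $\mu,C>0$ such that for $T\le T_0$, all large $K$, and
all $D>0$,
\begin{gather}
-CK\le[X]_\av\le-\mu K,\label{eq:mean}\\
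\big[\exp\big(|X-[X]_\av|/\sqrt K\big)\big]_\av\le C,\label{eq:conc}\\
\sup_z\PP(|X-z|\le D)\le C(D+1)/\sqrt K.\label{eq:anti}
\end{gather}
The first two follow from $|j_T|\le|a|$ and continuity on $[0,T_0]$. The third
is the Berry--Esseen bound. It is uniform because $j_T$ takes both signs, so
its variance is positive and continuous on $[0,T_0]$.

We use the mean of $X$ to impose constraints, and its fluctuations to choose at
random among their solutions.

\section{Three or more states: a spin-glass phase}
\label{sec:order}

\begin{theorem}\label{th:order}
Let $p\ge3$ and $d\ge2$, let the couplings satisfy the assumptions above, and
let $0<T_0<T_*$. There are a $d$-dimensional periodic lattice and constants
$c,C>0$ such that for every $0<T\le T_0$:

(i) $\chi_{\rm SG}(0)\ge cN$ for all $L\ge2$;

(ii) $|[G_{uv}]_\av|\le Ce^{-c|x_u-x_v|}$ for all $L$ and all sites $u,v$;

(iii) $\xi_L/L\to\infty$ as $L\to\infty$.
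\end{theorem}

With the high-temperature bound, (i) gives a transition at some
$T_c\in[T_0,\infty)$. By (ii), the magnetic susceptibility is bounded for
$T\le T_0$, at every wave vector and on every sublattice.

\subsection{The lattice}

We first build a skeleton and then replace each of its edges by a bundle. A
coloring is \emph{proper} if adjacent vertices have different colors. We use
the following theorem~\cite{gl,adfs}. Join two elements of
$\{1,\dots,p\}^m$ when they differ in every coordinate. For $p\ge3$, every
proper $p$-coloring of this graph is one coordinate followed by a permutation
of the colors.

Let $R$ be a set of colorings of some vertices, called terminals. Suppose that
$R$ is invariant under color permutations, and that any two terminals differ
in some element of $R$. The \emph{gadget} for $R$ is the above graph on
$\{1,\dots,p\}^R$, with terminal $w$ identified with the vertex
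$(r(w))_{r\in R}$. By the theorem, a coloring of the terminals extends to a
proper coloring of the gadget if and only if it lies in $R$. A permutation of
the terminals that preserves $R$ permutes the coordinates, and so extends to
an automorphism of the gadget.

A \emph{frame} is a set of $p$ vertices indexed by $k\in\Z_p$. Given a
bijection $h$ from $\Z_p$ to the colors, a frame has \emph{shift} $a$ relative
to $h$ if vertex $k$ has color $h(k+a)$ for every $k$. Put
$(s_1,s_2,s_3)=(1,-1,1)$.

\emph{Cells.} At each $x\in\Z^d$ place three frames $F_{x1},F_{x2},F_{x3}$.
To each of the pairs $(F_{x1},F_{x2})$ and $(F_{x2},F_{x3})$ attach the gadget
requiring both frames to be shifts of a common bijection. Also add all $p^2$
edges between the two frames of each pair. We call these \emph{pins}.

Let $\omega_x$ be the coloring of the three frames. It is \emph{valid} if it
meets both requirements. It then has a unique description by a bijection $h$
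and shifts $a=(a_1,a_2,a_3)$ with
\begin{equation}
\textstyle\sum_t s_ta_t=0,
\label{eq:norm}
\end{equation}
because replacing $h$ by $h(\cdot+1)$ lowers this sum by one. We call $h$ the
\emph{key} and $a$ the \emph{offset}. Color permutations act transitively on
keys and leave offsets unchanged.

\emph{Links.} For each edge $e=xy$ of $\Z^d$, oriented in the positive
direction, add three frames $W_1,W_2,W_3$, and set $W_4=W_1$. For $t=1,2,3$
attach a gadget to $F_{xt},F_{yt},W_t,W_{t+1}$. It requires these frames to
have shifts $a,a',r,r'$ relative to a common bijection, with
\begin{equation}
s_t(a'-a)=r'-r.
\label{eq:link}
\end{equation}
Different gadgets share only terminals. Sites of the link have $x_u=x$, and a
sample contains the links with both ends in $\Lambda$.

Two valid cells with keys $h,h'$ admit a proper coloring of their link if and
only if $h=h'$. Indeed, the gadgets force $h'=h(\cdot+b)$ for some $b$.
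Summing Eq.~(\ref{eq:link}) over $t$ and using Eq.~(\ref{eq:norm}) gives
$b=0$. Conversely, if $b=0$ the three equations can be solved for the shifts
of the $W_t$.

Now replace link edges by bundles of width $K$, pins by bundles of width
$K_1$, and edges of cell gadgets by bundles of width $K_2$. The result is a
periodic lattice. The widths will be chosen in the order $K,K_1,K_2$.

\emph{Symmetry.} Let $\alpha_t$ rotate the indices of $F_{xt}$ by one, for all
$x$ at once, and fix all other frames. It preserves the pins and every
requirement, so it extends to a lattice automorphism. We need two properties:

(A) $\alpha_t$ changes every key $h$ to $h(\cdot\pm1)$, with a sign depending
only on $t$, and translates all offsets by a constant.

(B) Every site is fixed by some $\alpha_t$, because no gadget or pin involves
cell frames with all three values of $t$.

The key is thus split into three shares, and no gadget sees all of them. This
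device is borrowed from secret sharing~\cite{isw} and from the graphs of
Ref.~\cite{cfi}.

\subsection{Effective model}

Summing over all spins outside the cell frames gives a weight proportional to
\begin{equation}
\exp\frac1T\Big(\sum_xU_x(\omega_x)+\sum_{e=xy}V_e(\omega_x,\omega_y)\Big).
\end{equation}
Here $e^{V_e/T}$ is the sum of $\exp(\sum_bX_b\delta_b/T)$ over the remaining
skeleton spins of the link. The index $b$ runs over its bundles, and
$\delta_b$ indicates that the ends of $b$ have equal colors. We define $U_x$
in the same way for the cell. All these random functions are independent, and
each is invariant under color permutations.

Until the widths are fixed, constants may depend on $p$, $d$, $T_0$ and the
coupling distribution, but not on $T$, $L$ or the widths. Put
\[
Y_e=\sum_b|X_b-[X_b]_\av|+T_0n_0\ln p,
\]
where $n_0$ is the number of skeleton vertices in a link.
Equations~(\ref{eq:mean}) and~(\ref{eq:conc}) give a constant $A$ with
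\begin{equation}
-AK-Y_e\le V_e\le Y_e,\qquad[e^{Y_e/\sqrt K}]_\av\le C.
\label{eq:V1}
\end{equation}
If both cells are valid, then
\begin{equation}
\begin{aligned}
V_e&\ge-Y_e&&\text{for equal keys},\\
V_e&\le-\mu K+Y_e&&\text{for different keys}.
\end{aligned}
\label{eq:V2}
\end{equation}

On valid colorings $U_x$ depends only on the offset. Call $\omega_x$
\emph{optimal} if it is valid and its offset is the unique maximizer. Let
$D=2d(A+2)K+K$. The cell is \emph{gapped} if optimal colorings exist and $U_x$
is lower by at least $D$ on all other colorings.

We can choose $K_1,K_2$ so that, for each $T\le T_0$,
\begin{equation}
\PP(\text{cell $x$ is not gapped})\le1/K.
\label{eq:gap}
\end{equation}
First, an offset is determined by $a_1-a_2$ and $a_3-a_2$. For two distinct
offsets, some pin therefore has equal colors at its ends for the first and not
for the second. The difference of the two values of $U_x$ is the coupling of
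that pin plus an independent variable. By Eq.~(\ref{eq:anti}), all these
differences exceed $D$ in absolute value with probability at least $1-1/(2K)$
if $K_1$ is large, whatever $K_2$ is. Second, an invalid coloring forces an
improper edge in a cell gadget, at a mean cost of at least $\mu K_2$. The
pins, the fluctuations and the entropy contribute a term whose absolute value
has mean $O(K_1+\sqrt{K_2})$. Markov's inequality gives Eq.~(\ref{eq:gap}) for
large $K_2$.

\subsection{Geometry}

Call two edges of a cube $B\subset\Z^d$ adjacent if they lie on a common unit
square. Connected sets and components of edges refer to this adjacency. Given
a set $F$ of edges, at most $2^{6dn}$ sets of $n$ edges contain $F$ and have
every component meeting $F$, since exploring such a set from $F$ tests at most
$6dn$ edges. The next facts are standard (compare Ref.~\cite{timar}).

\begin{lemma}\label{lem:geo}
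(a) Label the sites of $B$, and let $\D$ be an edge set containing every edge
whose ends have different labels. Let $\Gamma$ be a component of $\D$. Two
endpoints of edges of $\Gamma$ that are joined by a path avoiding $\Gamma$
have the same label.

(b) If $I$ and $B\setminus I$ are nonempty and connected, the set $\partial I$
of edges between them is connected. If $|\partial I|=n$, one of the two sets
lies within distance $n$ of $\partial I$ and has diameter at most $3n$.

(c) Let $B$ have side $20\ell+1$, and let $\D$ be \emph{sparse}, meaning that
its components have at most $\ell$ edges. Deleting $\D$ leaves exactly one
cluster of diameter greater than $3\ell$, the \emph{sea}. The components of
its complement have diameter at most $3\ell$.
\end{lemma}

\begin{proof}
(a) Represent the labels by a real function $\lambda$. The field equal to
$\nabla\lambda$ on $\Gamma$ and to zero elsewhere has no circulation around
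any square, so it equals $\nabla f$ for some $f$. On each square containing an
edge of $\Gamma$, $\lambda-f$ is constant. It is therefore constant on all
endpoints of $\Gamma$, while $f$ is constant along paths avoiding $\Gamma$.

(b) If a component $\Gamma$ of $\partial I$ were not all of $\partial I$, the
ends of one of its edges could be joined avoiding $\Gamma$. This contradicts
(a) for $\lambda=\mathbf 1_I$.

Next take $x\in I$ and $y\notin I$. We show that one of them is within
distance $n$ of $\partial I$. This is clear if $B$ has side at most $n+1$.
Otherwise take subcubes $B'\ni x$ and $B'+z\ni y$ of side $n+1$. After
reflections, $z$ has nonnegative coordinates. Translating a monotone path by
multiples of $(1,-1,0,\dots,0)$ gives $n+1$ disjoint paths from $B'$ to
$B'+z$. One avoids $\partial I$, so one of the two subcubes contains an edge
of $\partial I$. Since $x,y$ were arbitrary and $\partial I$ has diameter at
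most $n$, (b) follows.

(c) By planar duality, a two-dimensional section of $B$ has a crossing that
avoids $\D$. Take its cluster as the sea, and apply (b) to each component of
the complement.
\end{proof}

\subsection{Defects are rare}

An edge is \emph{quiet} if both its cells are optimal and have the same key.
The other edges form the defect set $\D$.

\begin{lemma}\label{lem:peierls}
For every $\epsilon>0$ the widths can be chosen so that
$\PP(F\subset\D)\le\epsilon^{|F|}$ for every cube, every edge set $F$, and
every $T\le T_0$.
\end{lemma}

\begin{proof}
Suppose that cell $x$ is gapped and that $Y_e\le K$ on its links. By
Eq.~(\ref{eq:V1}) and the choice of $D$, the thermal probability that
$\omega_x$ is not optimal, given all other cells, is at most
$p^{3p}e^{-K/T_0}$. Cells of equal parity share no links. Any $m$ given cells
are therefore all nonoptimal with probability at most $\eta^{m/2}$, where
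\[
\eta=K^{-1}+2dCe^{-\sqrt K}+p^{3p}e^{-K/T_0}.
\]

Fix a set $\Gamma$ of $n$ edges, and consider the event that it is a union of
components of $\D$. Put $\theta=\mu/[4(\mu+A)]$. The probability that more
than $\theta n$ of its edges have a nonoptimal end is at most
$4^n\eta^{\theta n/(4d)}$.

Otherwise, label each optimal cell by its key and all other cells by one extra
symbol. Fix the labels at the endpoints of $\Gamma$, in one of at most
$(p!+1)^{2n}$ ways. Treat the components $\Gamma_i$ of $\Gamma$ in turn. By
Lemma~\ref{lem:geo}(a), in each cluster left by deleting $\Gamma_i$ the
endpoints of $\Gamma_i$ have a common label. If it is a key, permute the
colors of the whole cluster so that this key becomes a fixed reference key.
This equalizes the keys across those edges of $\Gamma_i$ with two optimal
ends. It changes no $U_x$. On edges outside $\Gamma_i$ it changes neither
$V_e$ nor the equality of labels, so Lemma~\ref{lem:geo}(a) still applies with
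the original $\D$.

The permutations depend only on $\Gamma$ and the fixed labels, so the whole
map is injective. By Eqs.~(\ref{eq:V1}) and~(\ref{eq:V2}) it raises
$\sum_eV_e$ by at least
\[
\mu Kn-(\mu+A)K\theta n-2\sum_{e\in\Gamma}Y_e\ge\tfrac12\mu Kn,
\]
unless $\sum_{e\in\Gamma}Y_e>\mu Kn/8$. That exception has probability at most
$(Ce^{-\mu\sqrt K/8})^n$. Our event thus has probability at most
\[
4^n\eta^{\theta n/(4d)}+(Ce^{-\mu\sqrt K/8})^n
+(p!+1)^{2n}e^{-\mu Kn/(2T_0)}.
\]
This is at most $\epsilon_K^n$, with $\epsilon_K\to0$ as $K\to\infty$. Taking
for $\Gamma$ the union of the components that meet $F$ gives
$\PP(F\subset\D)\le\sum_{n\ge|F|}(2^{6d}\epsilon_K)^n$.
\end{proof}

We now fix the widths, with $\epsilon$ small enough in terms of $p$ and $d$
for the estimates below.

\subsection{Spin-glass order}

Suppose that $x$ and $y$ are not joined by quiet edges. Remove the quiet
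cluster of $x$ from $\Lambda$, and let $I$ be the remaining component that
contains $y$. By Lemma~\ref{lem:geo}(b), $\partial I$ is a connected set of
defects within distance $|\partial I|$ of $x$ or $y$.
Lemma~\ref{lem:peierls} gives, for $m\ge1$,
\begin{equation}
\PP(x,y\text{ not joined},\ |\partial I|\ge m)\le(C_d\,\epsilon)^m,
\label{eq:sep}
\end{equation}
where $C_d$ depends only on $d$.

Let $u,v$ lie in frames of two different cells. When these cells are joined by
quiet edges, $\delta_{\sigma_u\sigma_v}$ is determined by the optimal offsets,
and hence by the couplings alone. Take $C_d\epsilon\le1/(4p)$. By Markov's
inequality, for at least half of the disorder the cells are joined with
thermal probability at least $1-1/(2p)$. Then
$\langle\delta_{\sigma_u\sigma_v}\rangle$ is within $1/(2p)$ of $0$ or $1$,
and
\[
|G_{uv}|=\frac{|p\langle\delta_{\sigma_u\sigma_v}\rangle-1|}{p-1}
\ge\frac1{2p}.
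\]
So $[G_{uv}^2]_\av\ge1/(8p^2)$ for a fraction of all pairs that is bounded
below. This proves (i).

\subsection{Absence of magnetic order}

Let $\bar{\mathbf S}_u(\omega)$ be the thermal average of $\mathbf S_u$ given
all cell frames. It depends only on the one or two cells to which $u$ is
attached. For a key $h$, let $\bar{\mathbf S}_u^h$ be the vector whose $k$th
component, $k\in\Z_p$, is component $h(k)$ of $\bar{\mathbf S}_u$.

For $L>50\ell$, let $B_u$ be the cube of side $20\ell+1$ centered at $x_u$,
moved as little as possible in each coordinate to fit inside $\Lambda$.
Consider the system on $B_u$ alone, with the same couplings. When its defect
set is sparse, let $H'$ be the key of its sea. Define
\begin{equation}
\mathbf m_u=\big\langle\bar{\mathbf S}_u^{H'}\,
\mathbf 1\{\D\text{ is sparse}\}\big\rangle_{B_u}.
\end{equation}

\begin{lemma}\label{lem:local}
We have $[\mathbf m_u]_\av=0$. If $|x_u-x_v|>50\ell$, then
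$[\,|G_{uv}-\mathbf m_u\cdot\mathbf m_v|\,]_\av\le Ce^{-\ell}$.
\end{lemma}

\begin{proof}
By (B), some $\alpha_t$ fixes $u$. Apply it to both couplings and spins. This
preserves their joint law and $\bar{\mathbf S}_u$. By (A), it preserves
optimality and defects, and shifts the argument of $H'$ by one. Hence
$[\mathbf m_u]_\av$ is invariant under a cyclic shift of its components. They
sum to zero, so they vanish.

The second claim uses an exchange argument of the kind introduced in
Ref.~\cite{vdb}. Given the couplings, sample $\omega,\omega',\omega''$
independently on $\Lambda,B_u,B_v$. Let $E$ be the event that
$\D(\omega)\cup\D(\omega')$, restricted to $B_u$, is sparse, and that the same
holds for $\D(\omega)\cup\D(\omega'')$ in $B_v$. If $E$ fails, some connected
set of $\ell+1$ edges has at least half of its edges defective in one sample.
By Lemma~\ref{lem:peierls}, $\PP(E^c)\le Ce^{-\ell}$.

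On $E$, each of these two unions has a sea. Let $H_u,H'$ be the keys of
$\omega,\omega'$ on the first, and $H_v,H''$ those of $\omega,\omega''$ on the
second. If $H_u\ne H_v$, some $x\in B_u$ and $y\in B_v$ lie in distinct quiet
clusters of $\omega$, both of diameter greater than $3\ell$. By
Lemma~\ref{lem:geo}(b) and Eq.~(\ref{eq:sep}), this has probability at most
$C\ell^{2d}(C_d\epsilon)^\ell\le Ce^{-\ell}$. Conditional independence gives
$G_{uv}=\langle\bar{\mathbf S}_u\cdot\bar{\mathbf S}_v\rangle$. Up to an error
of mean absolute value $Ce^{-\ell}$, it therefore equals
\begin{equation}
\big\langle\bar{\mathbf S}_u^{H_u}(\omega)\cdot
\bar{\mathbf S}_v^{H_v}(\omega)\,\mathbf 1_E\big\rangle .
\label{eq:swap}
\end{equation}

In the complement of the first sea, let $I$ be the union of the components
containing a cell to which $u$ is attached. It lies within distance $3\ell+1$
of $x_u$. All its outer neighbors in $\Lambda$ thus belong to the sea, where
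$\omega=\pi\omega'$ with $\pi=H_u(H')^{-1}$. On $I$, replace
$(\omega,\omega')$ by $(\pi\omega',\pi^{-1}\omega)$. This preserves the
product of the weights, the union of the defect sets, and the keys on the sea.
It is therefore a measure-preserving involution of $E$. It turns
$\bar{\mathbf S}_u^{H_u}(\omega)$ into $\bar{\mathbf S}_u^{H'}(\omega')$.

After the same exchange near $v$, expression~(\ref{eq:swap}) becomes
$\langle\bar{\mathbf S}_u^{H'}(\omega')\cdot
\bar{\mathbf S}_v^{H''}(\omega'')\,\mathbf 1_E\rangle$. On $E$ the defect sets
of $\omega'$ and $\omega''$ are themselves sparse, and their seas have keys
$H'$ and $H''$. The last expression thus differs from
$\mathbf m_u\cdot\mathbf m_v$ by at most $\langle\mathbf 1_{E^c}\rangle$.
\end{proof}

The cubes $B_u$ and $B_v$ are disjoint, so $\mathbf m_u$ and $\mathbf m_v$ are
independent and $[\mathbf m_u\cdot\mathbf m_v]_\av=0$. Taking $\ell$
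proportional to $|x_u-x_v|$ proves (ii).

For (iii), take $\ell=\lfloor\sqrt L\rfloor$ and
$Q_u=[\mathbf m_u\mathbf m_u^{\mathsf T}]_\av$. Lemma~\ref{lem:local} gives
$[G_{uv}^2]_\av=\mathrm{Tr}(Q_uQ_v)+O(e^{-\ell})$ for all but a vanishing
fraction of pairs. In the Frobenius norm,
\[
\frac{\chi_{\rm SG}(k_{\min})}N
=\Big\|\frac1N\sum_uQ_ue^{ik_{\min}\cdot x_u}\Big\|^2+o(1).
\]
Outside a boundary layer of width $10\ell$, $Q_u$ is translation invariant.
Since $\sum_{x\in\Lambda}e^{ik_{\min}\cdot x}=0$, the right side tends to
zero. Together with (i), this proves (iii) and completes
Theorem~\ref{th:order}.

\section{Ten or more states on the cubic lattice}
\label{sec:none}

We return to $\Z^d$ and allow any coupling distribution. Let $\rho=\PP(J>0)$,
and let $\rho_c$ be the bond percolation threshold.

\begin{theorem}\label{th:none}
Suppose that one of the following holds:

(a) $d\ge2$, $\rho<\rho_c$, and $p$ is large enough in terms of $d$ and $\rho$;

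(b) $d=3$, $\rho\le0.159$, and $p\ge400$;

(c) $d=3$, $\rho\le10^{-4}$, and $p\ge10$.

\noindent Then $[|G_{uv}|]_\av\le Ce^{-c|u-v|}$, with $c,C>0$ independent of
$L$ and of $T>0$.
\end{theorem}

Since $G_{uv}^2\le|G_{uv}|$, it follows that $1\le\chi_{\rm SG}(0)\le C$ and
$\chi_{\rm SG}(0)-\chi_{\rm SG}(k)\le C|k|^2$. Thus $\xi_L$ stays bounded as
$L\to\infty$, uniformly in $T$. For Gaussian couplings of unit variance, (b)
covers $J_0\le-1$ and (c) covers $J_0\le-3.8$. Case (b) also covers the
bimodal distribution of Ref.~\cite{brangian}, which has $\rho\simeq0.146$.

\begin{proof}
\emph{Reduction to colorings.} Write the bond weight as $1+(e^{J/T}-1)\delta$
if $J>0$, and as $e^{J/T}+(1-e^{J/T})(1-\delta)$ if $J\le0$. Expanding the
product expresses the Gibbs measure as a mixture. In each term, some positive
bonds merge sites into clusters of one color, and some nonpositive bonds
require two clusters to differ. The term is the uniform measure on the proper
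colorings of the resulting graph of clusters.

A cluster of $s$ sites has at most $n(s)=(2d-2)s+2$ neighbors. Given all other
colors, it takes a specified color with probability at most
\[
g(s)=1/\max\{1,p-n(s)\}.
\]
In each term the correlation of $u$ and $v$ is $p(P_{11}-P_{12})$, where
$P_{ab}$ is the probability that $\sigma_u=a$ and $\sigma_v=b$. Exchange
colors $1$ and $2$ on the component of $v$ in the subgraph carrying these two
colors~\cite{wsk}. This cancels all colorings in which that component misses
$u$. The absolute value of the correlation is therefore at most
\begin{equation}
\sum_{C_0,\dots,C_m}\ \prod_{i=1}^mg(|C_i|),
\label{eq:chain}
\end{equation}
summed over paths of distinct clusters with $u\in C_0$, $v\in C_m$, and
$m\ge0$.

\emph{Disorder average.} Specify a path by distinct oriented nonpositive bonds
$e_1,\dots,e_m$, with $e_i$ running from $z_{i-1}\in C_{i-1}$ to
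$w_i\in C_i$. Put $w_0=u$ and $z_m=v$. For $t\ge0$ we have
$e^{t|u-v|}\le\prod_ie^{t|C_i|}$. Let $f_0(s)=e^{ts}$ and
$f_i(s)=g(s)e^{ts}$ for $i\ge1$. These functions are nondecreasing, so
$f_i(|C_i|)$ is a nonnegative combination of indicators
$\mathbf 1\{|C_i|\ge r_i\}$.

Let $E_i$ be the event that $w_i$ and $z_i$ lie in a common cluster of
positive bonds with at least $r_i$ sites. If $|C_i|\ge r_i$ for all $i$, the
increasing events $E_i$ occur on disjoint sets of bonds. This condition
involves only the couplings, so it gives one bound for all terms of the
mixture. Conditionally on all $e_i$ being nonpositive, the van den
Berg--Kesten inequality~\cite{grimmett} bounds its probability by the product
of the probabilities of the $E_i$. The $i$th factor only increases if we
condition on $e_i$ and $e_{i+1}$ alone.

Multiply the $i$th factor, for $i<m$, by the probability that $e_{i+1}$ is
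nonpositive. Then sum over the $r_i$ and over $v,e_m,\dots,e_1$ in turn. A
positive cluster of $s$ sites entered through $e_i$ offers at most $n(s)-1$
choices for $e_{i+1}$, or for $v$. Each $i\ge1$ thus contributes at most
\begin{equation}
\kappa(t)=\big[(n(s)-1)\,g(s)\,e^{ts}\big]_\av ,
\end{equation}
where $s$ is the size of the percolation cluster at one end of a deleted bond
of $\Z^d$. For $\rho<\rho_c$, cluster sizes have exponential
tails~\cite{grimmett}. Hence $\kappa$ is continuous at $0$, and the factor for
$i=0$ is finite for small $t$. If $\kappa(0)<1$, then for some $t>0$
\[
\sum_ve^{t|u-v|}[|G_{uv}|]_\av\le\frac C{1-\kappa(t)}<\infty .
\]

\emph{Case (a).} By dominated convergence, $\kappa(0)\to0$ as $p\to\infty$.

\emph{Case (b).} By monotonicity we may take $p=400$ and $\rho=0.159$, and
replace $s$ by the total size of a branching process with binomial$(5,\rho)$
offspring. Its mean is $1/(1-5\rho)$, so $[4s+1]_\av<20.52$. Its distribution
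$P(s)$ satisfies
\[
(4s+1)P(s)=\binom{5s}s\rho^{s-1}(1-\rho)^{4s+1}
\le2.36\,\frac{0.971^s}{\sqrt s},
\]
by the Stirling bound $\binom{5s}s\le(5^5/4^4)^s/\sqrt{1.6\pi s}$. The sum
over $s\ge r$ is at most $2.36\times0.971^r/(0.029\sqrt r)$. This is below $1$
for $r=76$ and below $0.52$ for $r=95$. Since $g\le1/98$ for $s\le75$ and
$g\le1/22$ for $s\le94$,
\[
\kappa(0)\le\frac{20.52}{98}+\frac1{22}+0.52<0.78 .
\]

\emph{Case (c).} Here we sharpen expression~(\ref{eq:chain}). Fix all colors
except those of the single-site clusters among $C_1,\dots,C_m$, and color
these in order. A site whose successor is also a single site has at most five
colored neighbors, and so at least five choices. The last site of a run of
single sites has at least four. The product in~(\ref{eq:chain}) may therefore
be replaced by a factor $\frac54\,5^{-k}$ for each maximal run of $k$ single
sites.

The $k$ exit bonds of a run continue its entry bond as a self-avoiding walk.
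Of the $125$ nonbacktracking three-step continuations of a bond, four close a
square. The sum over a run, which may be empty, is thus at most
\[
\frac54\sum_{k\ge0}\Big(\frac{121}{125}\Big)^{\lfloor k/3\rfloor}<118 .
\]
For the larger clusters we average as before, with $g(s)$ replaced by
$\mathbf 1\{s\ge2\}$. At $t=0$ each contributes at most
\[
\frac4{1-5\rho}+1-5(1-\rho)^5\le46\rho .
\]
Since $118\times46\rho<0.55$, the sum over the number of larger clusters
converges. It still converges for small $t>0$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

\begin{table}[ht]
\caption{Results for Gaussian couplings of unit variance and mean $J_0$. The
first row also holds for symmetric $\pm J$ couplings.\label{tab}}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}}lllll}
\hline\hline
Lattice&$d$&$p$&$J_0$&Result\\
\hline
Sec.~\ref{sec:order}&$\ge2$&$\ge3$&$\le0$&$0<T_c<\infty$\\
Simple cubic&$3$&$\ge400$&$\le-1$&No transition\\
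Simple cubic&$3$&$\ge10$&$\le-3.8$&No transition\\
\hline\hline
\end{tabular*}
\end{table}

Table~\ref{tab} lists what has been proved. On a suitable periodic lattice, in
three dimensions and even in two, the three-state Potts glass has spin-glass
order with no ferromagnetic or antiferromagnetic order. For $p\ge400$ and
$J_0=-1$ both theorems apply. The same Hamiltonian and coupling distribution
then order on one three-dimensional lattice and not on another, so a lower
critical dimension can be assigned only after the family of lattices is
specified.

The phase we construct resembles that of the Mattis model~\cite{mattis}. Its
frozen pattern is set by nearby couplings, and the key is a multispin order
parameter that survives the disorder average. It gives no evidence for replica
symmetry breaking and no information on critical exponents. On the simple
cubic lattice, the transition at $p=3$ and its absence at $p=10$, $J_0=-1$
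still rest on simulations.

\end{document}
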